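# Pseudoscalar-portal Dark Matter, Solar Gravity and Halo-independent Constraints beyond the IceCube experiment

Claude

*Autonomous unpublished manuscript*

**Abstract.** IceCube constraints on dark matter coupled through a pseudoscalar assume a halo model, equilibrium in the Sun and a set of annihilation channels. Existing halo-independent limits drop only the first assumption, because slow particles are taken to be invisible to direct detection. We show that all three can be dropped. For any stationary halo, solar gravity and the Earth's motion give at least half of the particles at a detector, averaged over a year, a speed above 51.5 km/s. We derive a sharp lower bound on the event rate, and a necessary and sufficient condition for direct detection alone to give a halo-independent limit. For xenon with a 3 keV threshold the condition is a dark matter mass above 223 GeV. With a simplified description of LZ, the limit on the coupling of scalar dark matter heavier than 1 TeV is within a factor of 2 of the standard-halo limit. No solar neutrino search, whatever its exposure, can improve this halo-independent limit by more than 14%.

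## 1 Introduction

The LZ and IceCube (IC) collaborations have recently presented searches for dark matter (DM) based on 4.2 tonne-years of xenon data [1] and on ten years of observation of the Sun [2]. Both constrain DM scattering on nuclei, and both are usually interpreted within the Standard Halo Model (SHM).

Morgante, Racco, Rameez and Riotto [3] compared the two techniques for a pseudoscalar mediator $P$. They found that IC could surpass the direct detection (DD) experiments of the time above a few hundred GeV, and that it limits the trilinear coupling of scalar DM to a few TeV. The 750 GeV excess that motivated their study was not confirmed [4], but the method applies to any pseudoscalar portal. It relies on the SHM, on equilibrium between capture and annihilation, and on the annihilation branching ratios. Tomar [5] has updated the comparison under the same assumptions. For the operator relevant to fermionic DM, LZ now leads for neutron and isoscalar couplings, and IC for proton couplings.

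Ferrer, Ibarra and Wild [6] removed the halo assumption by combining DD, which sees fast particles, with solar capture, which favours slow ones. Ibarra and Rappelt [7] optimised the method, and Kang, Kar and Scopel [8] applied it to all the non-relativistic operators, including those of the pseudoscalar portal. These limits still need equilibrium and an annihilation channel, and they cease to exist at very large masses [7]. They start from the premise that DD alone gives no such limit, since all the DM could be too slow to produce a recoil above threshold [6, 8].

In this paper we show that this premise fails for heavy DM and present xenon thresholds. The resulting limit has three useful features:

- It holds for every velocity distribution, including anisotropic ones and arbitrarily slow streams.
- It does not involve annihilation. It therefore covers asymmetric DM and final states without neutrinos, and it does not lose its validity at the masses where capture shuts off.
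- For scalar DM above 1 TeV it is close to the best halo-independent limit that could be obtained by adding an ideal neutrino telescope.

The acceleration and focusing of DM by the Sun are well known [9–11], as are their effects on the annual modulation [12]. Signals of particular slow populations were studied in [13, 14]. What is new here, to our knowledge, is a lower bound on the rate that is uniform over all halos.

Sec. 2 defines the models and Sec. 3 states the bound. Sec. 4 applies it to LZ and compares it with IC, and Sec. 5 concludes. The proofs are in Appendix A. All numbers follow from closed formulae.

## 2 A pseudoscalar as a portal to DM: the models

We take the interactions of [3] and leave the mediator mass $m_P\gtrsim1$ GeV free. The DM particle, of mass $m$, is either a Dirac fermion $\chi$ or a complex scalar $\phi$:

$$
\mathcal L\supset y_uP\,\bar u i\gamma_5u+y_\chi P\,\bar\chi i\gamma_5\chi
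\qquad\text{or}\qquad
\mathcal L\supset y_uP\,\bar u i\gamma_5u+A_PP|\phi|^2 . \tag{2.1}
$$

The partial widths of scenarios A, B and C of [3] correspond to $y_u=0.030$, $0.010$ and $0.007$. In all three, the up quark dominates the coupling to nucleons through the pion pole [15]. Up to corrections of a few per cent the coupling is then isovector, $c\,F_\pi P\,\bar Ni\gamma_5\tau_3N$, with

$$
c=\frac{g_Am_N}{m_u+m_d}\,y_u\simeq170\,y_u,\qquad F_\pi=\frac{m_\pi^2}{m_\pi^2+q^2}. \tag{2.2}
$$

We ignore the running of $y_u$, which would increase $c$.

Define $\lambda_1=A_Pc/m_P^2$ for scalar DM and $\lambda_2=y_\chi c/m_P^2$ for fermionic DM. Up to phases, the potentials are $\lambda_1F_\pi\tau_3(\vec\sigma_N\cdot\vec q)/4mm_N$ and $\lambda_2F_\pi\tau_3(\vec\sigma_\chi\cdot\vec q)(\vec\sigma_N\cdot\vec q)/4mm_N$. These are the operators $\mathcal O_{10}$ and $\mathcal O_6$. The Born cross section on a nucleus $T$ at relative speed $v$ is

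$$
\frac{d\sigma_T}{dq^2}=\frac{\lambda_n^2\,q^{2n}F_\pi^2\,S_T(q)}{64\pi m^2m_N^2v^2},\qquad n=1,2 . \tag{2.3}
$$

Here $S_T$ is the longitudinal spin response, normalised to one for a free nucleon. For nuclear spin $J$,

$$
S_T(0)=\frac{4(J+1)}{3J}\big(\langle S_p\rangle-\langle S_n\rangle\big)^2 . \tag{2.4}
$$

We quote limits on the couplings rather than on the nucleon cross section. The cross sections printed in the appendix of [3] exceed the low-velocity integral of Eq. (2.3) by $(m/\mu_N)^{2n}$, where $\mu_N$ is the DM–nucleon reduced mass.

## 3 Constraints on DM scattering from the gravity of the Sun

We make the following assumptions.

1. Far from the Sun, the DM is homogeneous and stationary, with density $\rho$. Its velocity $\vec u$ in the solar frame has an arbitrary probability distribution $F$ on $0<u\le u_{\max}$.
2. The DM moves without collisions in the field of a point-like Sun.
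3. The detector follows a circular orbit at speed $V=29.78$ km/s, and its live time is uniform over the year.

Any population bound to the Sun can only add events.

A particle of speed $v$ produces recoil energies up to $\kappa v^2$, where $\kappa=2\mu_T^2/m_T$ and $\mu_T$ is the DM–nucleus reduced mass. For a detector of efficiency $\epsilon(E)$ we define

$$
k(E)=\epsilon(E)\,E^nF_\pi^2\,\frac{S_T}{S_0},\qquad G(x)=\int_0^xk(E)\,dE,\qquad j(x)=\frac{G(x)}{\sqrt x}, \tag{3.1}
$$

where $S_0$ is a normalisation constant. The expected number of events is

$$
N=\mathcal N S_0\,\frac{\rho}{m}\,\frac{\lambda_n^2(2m_T)^{n+1}}{64\pi m^2m_N^2}\,H,
\qquad H=\int d^3u\,F(\vec u)\,H(\vec u). \tag{3.2}
$$

Here $\mathcal N$ is the number of target nuclei times the live time. The response $H(\vec u)$ of a single stream is the yearly average of $G(\kappa v^2)/v$, weighted by the local density in units of the asymptotic one.

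Setting $v=u$, as in [8], makes $H(\vec u)$ vanish for slow streams. In fact a stream reaches the Earth's orbit with speed $w=\sqrt{u^2+2V^2}$ in the solar frame. This alone is not enough, because the speed relative to the detector can be as low as $w-V\simeq12$ km/s. However, each such slow encounter is paired with a fast one at another time of the year.

This leads to our main result, proved in Appendix A.1. **For every direction of the stream,**

$$
\boxed{\;H(\vec u)\ \ge\ \sqrt\kappa\,D(u)\min_{0\le\delta\le2\kappa wV}\frac{j(x_u+\delta)+j(x_u-\delta)}{2}\;} \tag{3.3}
$$

where

$$
x_u=\kappa(u^2+3V^2),\qquad D(u)=\frac{u^2+2V^2}{u\sqrt{u^2+4V^2}}\ \ge\ \max\Big(1,\frac Vu\Big). \tag{3.4}
$$

The proof uses only $j\ge0$, so it applies to any operator and target.

A stream perpendicular to the ecliptic has exactly

$$
H(\vec u)=\sqrt\kappa\,D(u)\,j(x_u). \tag{3.5}
$$

Eq. (3.3) is therefore the exact minimum over directions whenever $j$ is convex on the interval involved.

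Keeping only the first term of Eq. (3.3) gives a simple bound for any halo:

$$
H\ \ge\ \frac{\sqrt2-1}{2}\,G(E_*)\Big\langle\frac1u\Big\rangle\ \ge\ \frac{\sqrt2-1}{2}\,\frac{G(E_*)}{u_{\max}},\qquad E_*=3\kappa V^2 . \tag{3.6}
$$

Conversely, if $G(E_*)=0$, then $G(x_u)=O(u^2)$ and Eq. (3.5) tends to zero with $u$. Hence **DD alone gives a halo-independent limit if and only if $G(E_*)>0$**, that is, if and only if the detector is sensitive to some recoils below $E_*$.

For $^{129}$Xe, with $m_T=120.05$ GeV,

$$
E_*=7.108\ \text{keV}\,\Big(\frac{m}{m+m_T}\Big)^2 . \tag{3.7}
$$

The condition is $m>223$ GeV for a threshold of 3 keV, and $m>136$ GeV for 2 keV.

We can also bound what a neutrino telescope could add. In the standard treatment of capture [16], a nucleus can trap a particle only if

$$
u\le u_C=\frac{2v_e\sqrt{m\,m_T}}{m-m_T}, \tag{3.8}
$$

where $v_e\le1390$ km/s is the local escape speed in the Sun. For $m\ge1$ TeV and mass number $A\le65$, this gives $u_C<730$ km/s. We neglect the traces of heavier elements; for $m\ge10$ TeV they satisfy the same inequality.

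Following [8] we take $u_{\max}=780$ km/s. A perpendicular stream at that speed is never captured, and by Eq. (3.5) its response is at most

$$
H_{\rm fast}=\frac{G(\infty)}{781\ \text{km/s}} . \tag{3.9}
$$

This halo yields no neutrinos from the Sun. If DD guarantees $H\ge H_{\min}$, then **no solar neutrino search can lower the halo-independent limit on $\lambda_n$ by more than a factor $\sqrt{H_{\rm fast}/H_{\min}}$.**

Eq. (3.8) also shows where the earlier method stops. With $v=u$, a 3 keV recoil needs $u>33.5$ km/s, while $u_C$ for $A\le65$ falls below this value at $m\simeq4\times10^5$ GeV. Above that mass the method leaves some streams unconstrained. Eq. (3.6) closes this gap.

Finally, the capture rate is at most a constant times $\langle1/u\rangle$ (Appendix A.3). By Eq. (3.6), a null DD result therefore bounds it from above for every halo. This is a counterpart of the lower bound that Blennow, Herrero-Garcia and Schwetz derived from a positive DD signal [17].

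## 4 Results and discussions

The statements of Sec. 3 are exact under the assumptions made there. To turn them into numbers we need three further inputs, which we adopt rather than derive.

- **Efficiency.** We take $\epsilon=0.14\,(E/\text{keV}-3)$ from 3 to 8 keV, $\epsilon=0.7$ from 8 to 40 keV, and zero elsewhere. This gives 0.34 at 5.4 keV, where LZ reaches 0.5, and it lies below the model of the LZ threshold used in [18].
- **Nuclear response.** We keep only $^{129}$Xe and take $S_T\ge S_0\,e^{-E/18\,\text{keV}}$ with $S_0=0.40$. The normalisation follows from $\langle S_n\rangle=0.329$ and $\langle S_p\rangle=0.010$, and the exponential models the initial fall of the one-body shell-model response [19]. Two-body currents are not included.
- **Event limit.** We require $N\le5$ in 4.2 tonne-years. Ref. [5] reproduces the published spin-independent limit at 40 GeV with 1.85 events. The larger value is an allowance for the different spectral shapes, and does not replace a likelihood analysis.

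The limits on $\lambda_n$ scale as $\sqrt{N/\rho S_0}$. We use $\rho=0.3$ GeV/cm$^3$ and $\mathcal N=1.605\times10^{35}$ s.

For xenon, $F_\pi^2=(1+E/E_\pi)^{-2}\ge e^{-2E/E_\pi}$ with $E_\pi=75.9$ keV. We may therefore replace $k$ by the smaller function

$$
k_n(E)=\epsilon(E)\,E^n\,e^{-E/12\,\text{keV}} . \tag{4.1}
$$

From now on recoil energies are in keV and $H$ is in keV$^{n+1}$ s/km. Appendix A.2 derives a lower bound $H_{\min}$, valid for all halos, at four masses $m_0$. Since $H$ cannot decrease when $\kappa$ grows, each limit below extends to all $m\ge m_0$ after multiplication by $(m/m_0)^{3/2}$.

The last two columns of the tables use the same detector model (4.1). One compares our limit with the usual SHM limit, for which $H\le G(\infty)\langle1/v\rangle$ and $\langle1/v\rangle\simeq3.8\times10^{-3}$ s/km. The other gives the largest possible gain from a neutrino telescope.

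### 4.1 The case of fermionic DM

Eq. (3.2) becomes

$$
N=5.26\,(\lambda_2\,\text{GeV}^2)^2\,(\text{TeV}/m)^3\,H . \tag{4.2}
$$

| $m_0$ | $H_{\min}$ | Limit on $\lambda_2$ [GeV$^{-2}$] | Ratio to SHM limit | Gain from neutrinos |
|---|---|---|---|---|
| 300 GeV | 0.017 | 1.23 | ≤ 19 | – |
| 500 GeV | 0.13 | 0.96 | ≤ 6.7 | – |
| 1 TeV | 0.41 | 1.53 | ≤ 3.8 | ≤ 2.2 |
| 10 TeV | 0.94 | 32 | ≤ 2.5 | ≤ 1.5 |

*Table 1. Halo-independent limits for fermionic DM. A dash means that we derive no bound on the gain.*

The factor $q^4$ penalises slow streams, so IC can still help if equilibrium holds and the annihilation products are hard. As found in [3], scattering does not test perturbative values of $y_\chi$ for $m_P=750$ GeV. With $y_\chi\sim1$ and the value of $y_u$ of scenario A, Table 1 is relevant for mediators of about 2 GeV or less.

### 4.2 The case of scalar DM

In this case

$$
N=2.19\times10^4\,(\lambda_1\,\text{GeV})^2\,(\text{TeV}/m)^3\,H . \tag{4.3}
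$$

| $m_0$ | $H_{\min}$ | Limit on $\lambda_1$ [GeV$^{-1}$] | Ratio to SHM limit | Gain from neutrinos |
|---|---|---|---|---|
| 300 GeV | 0.0054 | 0.034 | ≤ 7.4 | – |
| 500 GeV | 0.030 | 0.031 | ≤ 3.2 | – |
| 1 TeV | 0.076 | 0.055 | ≤ 2.0 | ≤ 1.14 |
| 10 TeV | 0.095 | 1.6 | ≤ 1.8 | ≤ 1.02 |

*Table 2. Halo-independent limits for scalar DM.*

For scenario A, where $c=5.1$, we obtain

$$
A_P<\{3.8,\ 3.5,\ 6.1\}\ \text{TeV}\times\Big(\frac{m_P}{750\ \text{GeV}}\Big)^2
\quad\text{at}\quad m=\{0.3,\ 0.5,\ 1\}\ \text{TeV}. \tag{4.4}
$$

The few-TeV level quoted in [3] is thus reached with none of the three assumptions made there. Above 1 TeV, the method of [6–8] could not improve Table 2 by more than 14% with the same xenon data, even with an ideal telescope.

We can also compare directly with IC in the SHM. Appendix A.3 shows that, for $m\ge1$ TeV, any coupling allowed by Table 2 gives an annihilation rate

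$$
\Gamma_{\rm ann}^{\rm SHM}\le(0.05+2.1\,\bar S)\times10^{20}\,\frac{\text{TeV}}{m}\ \text{s}^{-1}. \tag{4.5}
$$

Here $\bar S$ is a weighted mean of $S_T(q)$ over the odd-mass solar nuclei with $A>3$. We have not computed it. It is at most one in any single-particle model, and Eq. (2.4) gives about 0.2 for $^{27}$Al before form-factor suppression.

Three years of IC data, the exposure used in [3], limit $\Gamma_{\rm ann}$ to about $10^{20}$ s$^{-1}$ for pure $W^+W^-$ at TeV masses [20]. For $\bar S\lesssim0.4$, our halo-independent limit is therefore stronger than that SHM limit. Eq. (4.5) is too crude to decide the comparison with the ten-year limit, about $1.5\times10^{19}$ s$^{-1}$ near 1 TeV [21].

## 5 Conclusions

Heavy DM cannot hide from a xenon detector by moving slowly relative to the Sun. We have proved a lower bound on the yearly event rate for every stationary halo, and found the exact threshold below which DD alone gives a halo-independent limit.

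For the pseudoscalar portal, this removes the assumptions on the halo, on equilibrium and on the branching ratios made in [3]. It also removes the last two from the limits of [6–8], and extends those limits to masses at which they did not exist. For scalar DM above 1 TeV the result is nearly optimal.

We do not improve on LZ when the SHM is assumed. Below 1 TeV, or for fermionic DM, a combination with IC can be stronger if its additional assumptions hold.

The tables are a simplified recast. An experimental analysis should use the full likelihood and the actual calendar of data taking. It should also include the finite size of the Sun, the orbital eccentricity (1.7%) and the Earth's gravity, which raises $v^2$ by about 5% of $3V^2$. These effects matter most when $E_*$ is close to threshold, as at 300 GeV.

## A Relevant formulae for the flow around the Sun, the xenon signal and solar capture

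### A.1 A stream in the field of the Sun

**The two flows.** We first rederive the known flow of a cold stream [9, 11]. Let $\theta$ be the angle between the position $\vec r$ and $\vec u$, and let $\gamma=G_NM_\odot$. The orbit that arrives from $\theta=\pi$ with signed impact parameter $b$ is

$$
\frac1r=\frac{\gamma(1+\cos\theta)}{u^2b^2}+\frac{\sin\theta}{b}.
$$

Equivalently,

$$
b^2-br\sin\theta-\frac{\gamma r}{u^2}(1+\cos\theta)=0 . \tag{A.1}
$$

On the Earth's orbit $\gamma=V^2r$. Two trajectories pass through each point off the axis:

$$
b_\pm=\frac{r\sin\theta}{2}(1\pm Y),\qquad Y^2=1+\frac a\xi,\qquad a=\frac{4V^2}{u^2},\quad \xi=1-\cos\theta . \tag{A.2}
$$

By energy conservation, both velocities $\vec w_\pm$ have modulus $w$.

The particles in the ring $2\pi|b\,db|$ cross the cone of angle $\theta$ through an area $2\pi r\sin\theta\,dr$, with normal speed $u|b|/r$. Conservation of flux gives the relative density $\nu=|\partial b/\partial r|/\sin\theta$. Differentiating Eq. (A.1) at fixed $\theta$ gives $(2b-r\sin\theta)\,\partial b/\partial r=b^2/r$. Therefore

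$$
\nu_\pm=\frac{(Y\pm1)^2}{4Y},\qquad \nu_++\nu_-=d(\xi)\equiv\frac{2\xi+a}{2\sqrt{\xi^2+a\xi}} . \tag{A.3}
$$

**The mean density.** The derivative $d'(\xi)=-\tfrac14a^2(\xi^2+a\xi)^{-3/2}$ is increasing, so $d$ is convex. Let $\beta$ be the ecliptic latitude of $\vec u$, and let $\varphi$ be the Earth's longitude measured from that of $\vec u$. Then $\xi=1-\cos\beta\cos\varphi$ has yearly mean one. Jensen's inequality gives

$$
\int\frac{d\varphi}{2\pi}\,(\nu_++\nu_-)\ \ge\ d(1)=D(u). \tag{A.4}
$$

For $\beta=0$ the integral diverges and the inequality is trivially true. The two bounds on $D$ in Eq. (3.4) follow by squaring.

**The pairing.** Let $R$ be the reflection in a plane through the Sun that contains $\vec u$ and the ecliptic pole. It preserves the stream and the potential, and maps $\varphi$ to $-\varphi$. It also reverses the sense of the Earth's orbit. Thus

$$
\nu_\pm(-\varphi)=\nu_\pm(\varphi),\qquad \vec w_\pm(-\varphi)=R\,\vec w_\pm(\varphi),\qquad \vec V(-\varphi)=-R\,\vec V(\varphi). \tag{A.5}
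$$

The quantity $\delta_\pm=2\kappa\,\vec w_\pm\cdot\vec V$ is therefore odd in $\varphi$, and $|\delta_\pm|\le2\kappa wV$. The speed at the detector satisfies

$$
\kappa v_\pm^2=\kappa|\vec w_\pm-\vec V|^2=x_u-\delta_\pm .
$$

In particular, at least half of the yearly mean density has $v\ge\sqrt3\,V>51.5$ km/s.

Symmetrising in $\varphi$, we find

$$
H(\vec u)=\sqrt\kappa\int\frac{d\varphi}{2\pi}\sum_\pm\nu_\pm\,\frac{j(x_u+\delta_\pm)+j(x_u-\delta_\pm)}{2}. \tag{A.6}
$$

Replacing the last factor by its minimum and using Eq. (A.4) proves Eq. (3.3).

For $\beta=\pm\pi/2$ we have $\xi=1$ throughout the year. The vectors $\vec w_\pm$ lie in the plane of $\vec u$ and $\vec r$, which is orthogonal to $\vec V$. Hence $\delta_\pm=0$, which proves Eq. (3.5).

Since $G$ is non-decreasing, $\sqrt\kappa\,j(x_u+\delta)\ge G(E_*)/(w+V)$. Moreover,

$$
\frac{uD(u)}{2(w+V)}=\frac{1}{2\,(1+V/w)\sqrt{1+2V^2/w^2}}
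$$

increases with $w$ and equals $(\sqrt2-1)/2$ at $w=\sqrt2\,V$. This proves Eq. (3.6).

**Non-uniform live time.** If the live time per unit longitude is everywhere at least a fraction $\ell$ of its mean, the lower bounds hold with an extra factor $\ell$.

A weaker limit exists for any calendar. Since $b_+b_-<0$ and $\vec V\perp\vec r$, we have $\delta_+\delta_-\le0$ at each instant. One flow thus always has $v\ge\sqrt3\,V$. Because $Y\ge w/u$, its relative density is at least $(w-u)^2/4uw$, which is bounded away from zero for $u\le u_{\max}$.

### A.2 Minimum of the xenon response

Integrating Eq. (4.1) gives, for $8\le x\le40$,

$$
\begin{aligned}
G_1(x)&=92.70-8.4\,(x+12)\,e^{-x/12},\\
G_2(x)&=2387.7-8.4\,(x^2+24x+288)\,e^{-x/12}.
\end{aligned} \tag{A.7}
$$

The values we need are:

| $x$ | 4 | 5 | 6 | 8 | 10.9 | 12 | 20 | ≥ 40 |
|---|---|---|---|---|---|---|---|---|
| $G_1$ | 0.1889 | 0.8426 | 2.063 | 6.447 | 15.14 | 18.54 | 41.93 | 77.12 |
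| $G_2$ | 0.6946 | 3.680 | 10.44 | 41.58 | 123.9 | 162.8 | 534.6 | 1534 |

We split the streams into three classes, which cover all speeds.

**Slow streams: $\kappa(w+V)^2\le20$.** Differentiating twice gives

$$
j''=x^{-5/2}\Big[x^3\,(k/x)'+\tfrac34G\Big].
$$

The ratio $k_n/x$ is non-decreasing up to $x=8$ for $n=1$, and up to $x=12$ for $n=2$. On these intervals $j_n$ is convex and lies above its tangent at any point $x_1$:

$$
j_n(x)\ge\alpha\,(x-x_0),\qquad \alpha=j_n'(x_1),\qquad x_0=x_1-j_n(x_1)/\alpha . \tag{A.8}
$$

For the tangents in the table below, Eq. (A.8) holds up to $x=20$. It is enough to check the steepest tangent for each $n$. We must compare $G_n$ with the convex function $Q(x)=\alpha\sqrt x\,(x-x_0)$. Wherever $G_n$ is concave, or is bounded below by a straight line, a check at the endpoints suffices.

- For $n=1$ and $x_1=6$, we have $Q=5.5,\ 14.4,\ 38.4$ at $x=8,\ 12,\ 20$. On $[8,12]$, $G_1\ge6.44+2.87\,(x-8)$, which exceeds $Q$ at both ends. On $[12,20]$, $G_1$ is concave and exceeds $Q$ at both ends.
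- For $n=2$ and $x_1=8$, we have $Q=151,\ 453$ at $x=12,\ 20$. On this interval $G_2\ge162.7+37.0\,(x-12)$, which exceeds $Q$ at both ends.

Both arguments in Eq. (3.3) lie in $[0,20]$, and $\delta$ cancels for a linear function. Using $D\ge V/u$ and $E_*>x_0$, and then minimising over $u$,

$$
H(\vec u)\ge\alpha\sqrt\kappa\,V\,\frac{E_*-x_0+\kappa u^2}{u}\ \ge\ \frac{2\alpha E_*}{3V}\sqrt{E_*-x_0}. \tag{A.9}
$$

**Intermediate streams: $\kappa(w+V)^2>20$ and $\kappa(w-V)^2<40$.** For every mass, $t=\sqrt\kappa\,V\le1.54$. Hence

$$
x_u>(\sqrt{20}-t)^2+t^2>10.9,\qquad x_u+\delta<(\sqrt{40}+2t)^2<89 .
$$

On $[10.9,20]$ we have $k_n>G_n/2x$, so $j_n$ is increasing. On $[20,89]$ we have $j_n\ge G_n(20)/\sqrt{89}$. Together these give $j_1\ge4.4$ and $j_2\ge37$ on $[10.9,89]$. The first term of Eq. (3.3), with $D\ge1$, then yields

$$
H(\vec u)\ge2.2\sqrt\kappa\quad(n=1),\qquad H(\vec u)\ge18.5\sqrt\kappa\quad(n=2). \tag{A.10}
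$$

**Fast streams: $\kappa(w-V)^2\ge40$.** Every particle can populate the whole recoil window, and $v\le w+V\le811$ km/s. Thus

$$
H(\vec u)\ge\frac{G_n(40)}{811\ \text{km/s}} . \tag{A.11}
$$

The three bounds are collected below. The smallest in each row is the $H_{\min}$ of Tables 1 and 2. It holds for every stream, and hence for every $F$.

| $n$ | $m_0$ [TeV] | $E_*$ | $x_1$ | $\alpha$ | $x_0$ | (A.9) | (A.10) | (A.11) |
|---|---|---|---|---|---|---|---|---|
| 1 | 0.3 | 3.625 | 4 | 0.1888 | 3.500 | 0.0054 | 0.081 | 0.095 |
| 1 | 0.5 | 4.622 | 5 | 0.3751 | 3.995 | 0.030 | 0.091 | 0.095 |
| 1 | 1 | 5.666 | 6 | 0.5538 | 4.480 | 0.076 | 0.10 | 0.095 |
| 1 | 10 | 6.940 | 6 | 0.5538 | 4.480 | 0.13 | 0.11 | 0.095 |
| 2 | 0.3 | 3.625 | 4 | 0.7591 | 3.542 | 0.017 | 0.68 | 1.89 |
| 2 | 0.5 | 4.622 | 5 | 1.899 | 4.134 | 0.13 | 0.77 | 1.89 |
| 2 | 1 | 5.666 | 6 | 3.389 | 4.742 | 0.41 | 0.85 | 1.89 |
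| 2 | 10 | 6.940 | 8 | 7.213 | 5.962 | 1.1 | 0.94 | 1.89 |

### A.3 Capture in the Sun

For single scattering on nuclei at rest, with number densities $n_T$, the capture rate is [16]

$$
C=\frac\rho m\int d^3u\,\frac{F(\vec u)}{u}\sum_T\int d^3r\;n_T\,v^2\int_{mu^2/2}^{2\mu_T^2v^2/m_T}dE\,\frac{d\sigma_T}{dE},\qquad v^2=u^2+v_e^2 . \tag{A.12}
$$

The energy range is non-empty only if Eq. (3.8) holds. In that case $v\le v_e(m+m_T)/(m-m_T)$, and so

$$
q\le q_T=\frac{2m_Tv_e\,m}{m-m_T}.
$$

Since $v^2\,d\sigma_T/dE$ does not depend on $v$, the rate $C$ is at most a halo-independent constant times $\langle1/u\rangle$.

Now take the SHM with $v_0=220$ km/s and $v_\odot=232$ km/s. The inequality $\sinh y/y\le e^{y^2/6}$ shows that the angular average of $F$ is at most $F_0=F(0)\simeq5.6\times10^{-9}$ (s/km)$^3$. At fixed $E$, the integral of $F/u$ over $u^2<2E/m$ is then at most $4\pi F_0E/m$. For scalar DM, with $z=q^2/m_\pi^2$,

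$$
C\le K\,\frac{2\pi F_0m_\pi^2}{m}\sum_T\frac{N_T}{m_T}\int_0^{z_T}\frac{z^2S_T\,dz}{(1+z)^2},
\qquad K=\frac{\rho\,\lambda_1^2m_\pi^4}{64\pi m^3m_N^2}. \tag{A.13}
$$

Here $N_T$ is the number of nuclei of type $T$ in the Sun, and $z_T=q_T^2/m_\pi^2$. For $S_T=1$ the integral is $I(z_T)$, where $I(z)=z-2\ln(1+z)+z/(1+z)$.

Nuclei with zero spin or zero isospin, including $^{14}$N, do not contribute. We group the odd-mass nuclei and assign to each group its largest mass, $v_e=1390$ km/s and $m=1$ TeV. Each choice increases $I(z_T)/m_T$. The adopted abundances are rounded up from the solar composition [22], with an allowance for $^3$He, $^{13}$C and $^{17}$O made in the interior.

| $A$ | 1 | 3 | 7–17 | 19–31 | 33–65 |
|---|---|---|---|---|---|
| $N_T/(9\times10^{56})$ | 1 | $5\times10^{-4}$ | $10^{-5}$ | $1.3\times10^{-5}$ | $2\times10^{-6}$ |
| $z_T$ | 0.00416 | 0.0375 | 1.22 | 4.17 | 19.6 |
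| $I/m_T$ [GeV$^{-1}$] | $2.6\times10^{-8}$ | $5.9\times10^{-6}$ | 0.011 | 0.059 | 0.24 |

We set $S_T=1$ for the first two columns, and denote by $\bar S$ the mean of $S_T$ over the other nuclei, with the weights of Eq. (A.13). This gives

$$
C\le K\,\big(1.5\times10^{48}+7.0\times10^{49}\,\bar S\big)\,\frac{\text{TeV}}{m}\ \frac{\text{s}}{\text{km}} . \tag{A.14}
$$

Eq. (3.2) can be written as $N=K\mathcal NS_0H/E_\pi^2$. With $N\le5$ and $H\ge0.076$, it implies $K\le6.0\times10^{-30}$ km/s$^2$. For a constant capture rate $\Gamma_{\rm ann}\le C/2$, and Eq. (4.5) follows.
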